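# Sliding along unstable leaves: a short proof of the Hua–Saghin–Xia theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua, Saghin and Xia studied partially hyperbolic diffeomorphisms whose strong foliations stably carry unique non-trivial homologies. They showed that topological entropy is locally constant if the center has dimension one, and $C^\infty$-continuous if it has dimension two. We give a short proof of the full theorem. Its difficult step, an upper bound for metric entropy, is reduced to a first-order Taylor expansion and a count of disjoint balls in a single unstable leaf. This step works for $C^1$ maps and uses no dominated splitting.

## 1. The theorem

Let $M$ be a closed Riemannian manifold of dimension $m$, and let $f$ be a $C^1$ diffeomorphism of $M$. An *expanding foliation* for $f$ is an invariant foliation $W$ with $C^1$ leaves, tangent to a continuous subbundle $E$, such that $\|Df^{-N}|_E\|\le 1/2$ for all large $N$.

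Write $d_W$ for the distance in a leaf, $W_r(x)$ for the closed leaf ball of radius $r>0$, and $\operatorname{Vol}$ for leaf volume. The *volume growth* of $W$ is
$$\chi(f,W)=\sup_{x,r}\ \limsup_{n\to\infty}\frac1n\log\operatorname{Vol}\big(f^nW_r(x)\big)\ \ge 0 .$$

Let $k=\dim W$. An oriented leaf ball $D$ defines currents, acting on $k$-forms, by
$$C_n(\omega)=\frac1{\operatorname{Vol}(f^nD)}\int_{f^nD}\omega .$$
Following [HSX], we say that $W$ *carries a unique non-trivial homology* if there is a line $\ell\subset H_k(M;\mathbb R)$ with the following property. For every $D$, every subsequential weak limit $C$ of $(C_n)$ vanishes on exact forms and has class $[C]\in\ell\setminus\{0\}$. (In [HSX] these classes are also required to stay away from zero uniformly in $D$. We do not need this.)

The map $f$ is *partially hyperbolic* if there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ in which $E^s$ is uniformly contracted, $E^u$ is uniformly expanded, and the rates on $E^c$ lie strictly in between. Such a splitting persists, with the same dimensions, under $C^1$ perturbation. The bundles $E^u$ and $E^s$ are tangent to foliations $W^u_f$ and $W^s_f$, which are expanding for $f$ and $f^{-1}$ respectively [HPS].

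These foliations *stably* carry unique non-trivial homologies if $W^u_g$ and $W^s_g$ carry unique non-trivial homologies for all $g$ near $f$, with lines independent of $g$.

**Theorem A** ([HSX, Theorem 1.1]). *Let $f$ be partially hyperbolic, and suppose that its strong stable and unstable foliations stably carry unique non-trivial homologies.*

*(a) If $\dim E^c\le1$, then $h_{\rm top}$ is constant on a $C^1$ neighborhood of $f$.*

*(b) If $f$ is $C^\infty$ and $\dim E^c\le2$, then $h_{\rm top}:\operatorname{Diff}^\infty(M)\to\mathbb R$ is continuous at $f$.*

In (a), $f$ need only be $C^1$, and "stably" refers to the $C^1$ topology. In (b), stability in the $C^\infty$ topology suffices.

## 2. Earlier proofs, and what is new

The main difficulty in Theorem A is the following statement.

$(\ast)$ *If an ergodic measure $\mu$ has no positive center Lyapunov exponent, then $h_\mu(f)\le\chi(f,W^u_f)$.*

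I know three routes to it.

1. **Partitions.** Hua, Saghin and Xia prove a refined Pesin–Ruelle inequality [HSX, Theorem 3.3]. They use a dynamically defined anisotropic metric, partitions adapted to it, approximate center-stable manifolds, and absolute continuity of $W^u$. As noted in [S], absolute continuity is not available for $C^1$ maps.

2. **Entropy formulas.** For $C^2$ maps, $(\ast)$ follows from Ledrappier–Young theory [LY]; see Hu–Hua–Wu [HHW] and Zang [Z1]. Gan–Tong–Yang [GTY] and Tong [T] have developed that theory for $C^1$ maps with dominated splittings. These results give much more than $(\ast)$, with correspondingly longer proofs.

3. **Integrated Jacobians.** This is the simplest previous route I know. Saghin [S] proves $(\ast)$ with $\chi$ replaced by the growth rate $\bar v$ of $\int_M|\det Df^n|_{E^u}|$; see also [GLSY, YZ]. He uses Katok's entropy formula, locally invariant center-stable plaques, cone fields, auxiliary smooth foliations and a Fubini estimate on Bowen balls. He deduces the conclusions of Theorem A under a different homological hypothesis. To obtain $(\ast)$ itself one also needs $\bar v\le\chi$, which Zang [Z2] recently proved for $C^1$ maps. That proof makes volume growth uniform in the base point, extends it to discs tangent to a cone field, and applies a second Fubini argument.

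The contribution of this paper is a direct proof of $(\ast)$, in the following form. For a diffeomorphism $g$ preserving $W$, let $D^\perp g$ be the map induced by $Dg$ on $TM/E$, so that
$$\|D^\perp_xg\|=\max_{|v|=1}\operatorname{dist}\big(D_xg\,v,\ E(gx)\big).$$

**Theorem B.** *Let $W$ be an expanding foliation for a $C^1$ diffeomorphism $f$. Let $\mu$ be an ergodic probability measure, and let $\tau(\mu)$ be the $\mu$-almost sure limit of $\frac1N\log\|D_x^\perp f^N\|$. Then*
$$h_\mu(f)\le\chi(f,W)+m\max\{\tau(\mu),0\}.$$

For $W=W^u_f$, the cocycle on $TM/E^u$ is isomorphic to $Df|_{E^s\oplus E^c}$. So Theorem B gives $(\ast)$.

The idea is to follow the orbit of a point $x$ from a nearby point $y$, sliding along the leaf after each iterate. Sliding cancels the error along $E$, so the error grows only at the transverse rate. Distinguishable orbits starting close enough to $y$ then give disjoint balls in the image of *one* leaf ball around $y$.

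From route 3 we keep only the standard use of ergodic theorems and Katok's formula. We need no center-stable plaques, cone fields, auxiliary foliations, Jacobian comparisons, Fubini arguments or uniformity of volume growth. When $\tau(\mu)>0$ our error term is cruder than the earlier ones, but Theorem A never uses that case.

Several ideas are borrowed. Correction along unstable leaves appears in Bowen's proof of the shadowing lemma [B]. Cutting $M$ into exponentially small pieces goes back to Kushnirenko's entropy bound [Ku], and bounding entropy by the volume of iterated discs to Newhouse [N1]. Passing to a high iterate to remove constants is as in Ruelle [R]. Sections 5 and 6 are shortened versions of arguments in [HSX], proved here in full.

## 3. Standard facts used

A set is *$(n,\varepsilon)$-separated* for $g$ if any two distinct points $x,x'$ in it satisfy $d(g^jx,g^jx')>\varepsilon$ for some $0\le j\le n$.

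**Local geometry of leaves.** In normal coordinates at $x$, a neighborhood of $x$ in its leaf is the graph of a $C^1$ map $\psi_x$ from a ball of fixed radius in $E(x)$ to $E(x)^\perp$, with $\psi_x(0)=0$. These graphs vary continuously with $x$ in the $C^1$ topology. Since $E$ is uniformly continuous, $D\psi_x(u)\to0$ as $u\to0$, uniformly in $x$. Hence we can fix a small $r_0>0$ such that
$$d_W(p,q)\le r_0\ \Longrightarrow\ d_W(p,q)\le2\,d(p,q),\tag{1}$$
and such that for each $0<r\le r_0$ there is $c_r>0$ with
$$c_r\le\operatorname{Vol}W_r(x)\le c_r^{-1}\qquad\text{for all }x.\tag{2}$$

**Quoted theorems.** We use the ergodic theorems of Birkhoff and Oseledets, elementary properties of entropy, and the variational principle: $h_{\rm top}$ is the supremum of $h_\mu$ over ergodic $\mu$ [W]. We also use three classical results, none of which concerns foliations or homology.

* **Katok's entropy formula** [K, Theorem 1.1], in the following weak form. Let $\nu$ be ergodic for a homeomorphism $g$ of $M$, and let $\nu(G)>1/2$. If $s(G,n,\varepsilon)$ is the largest size of an $(n,\varepsilon)$-separated subset of $G$, then
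$$h_\nu(g)\le\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log s(G,n,\varepsilon).$$

* **Katok's horseshoe theorem** ([KH, Theorem S.5.9]; see [G] for any dimension). Let $f$ be a $C^2$ diffeomorphism, and let $\mu$ be ergodic with positive entropy and no zero exponent. For each $\varepsilon>0$ there is a compact hyperbolic set $\Lambda$ with $h_{\rm top}(f|_\Lambda)>h_\mu(f)-\varepsilon$. Hyperbolic sets persist up to conjugacy under $C^1$ perturbation, so $\liminf_{g\to f}h_{\rm top}(g)\ge h_\mu(f)$.

* **Yomdin's theorem** [Y, N2]. The function $h_{\rm top}$ is upper semicontinuous on $\operatorname{Diff}^\infty(M)$.

The last two enter only in part (b), exactly as they do in [HSX].

## 4. Proof of Theorem B

Let $g=f^N$, where $N$ is so large that $\|Dg^{-1}|_E\|\le1/2$. Put
$$a(x)=1+\|D_x^\perp g\|,\qquad A_n(x)=\prod_{j=0}^{n-1}a(g^jx).$$
The function $a$ is continuous, and $1=A_0\le A_1\le A_2\le\cdots$.

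**Lemma 1 (sliding).** *For each $\delta\in(0,r_0]$ there is $\rho\in(0,\delta]$ such that, whenever $d(x,y)\le\rho$, some $y'\in W_\delta(gy)$ satisfies*
$$d(gx,y')\le a(x)\,d(x,y).$$

*Proof.* Write $x=\exp_yv$ with $|v|=d(x,y)$. Split $D_yg\,v=u+w$ with $u\in E(gy)$ and $w\perp E(gy)$. Then $|w|\le(a(y)-1)|v|$.

In normal coordinates at $gy$, let $y'$ be the point $u+\psi_{gy}(u)$ of the leaf through $gy$. In these coordinates
$$gx=u+w+o(|v|),\qquad y'=u+o(|v|).$$
Since $a(y)=a(x)+o(1)$, we get
$$d_W(gy,y')=O(|v|),\qquad d(gx,y')\le|w|+o(|v|)\le\big(a(x)-1+o(1)\big)|v|.$$
By compactness, all these estimates are uniform in $y$ as $|v|\to0$. So any sufficiently small $\rho$ works. ∎

**Lemma 2 (counting).** *Let $\delta,\rho$ be as in Lemma 1, and let $y\in M$. Let $S$ be $(n,4\delta)$-separated for $g$, and suppose that $A_n(x)\,d(x,y)\le\rho$ for all $x\in S$. Then*
$$\#S\le c_\delta^{-1}\operatorname{Vol}\big(g^nW_\delta(y)\big).$$

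*Proof.* Fix $x\in S$. Starting from $y_0=y$, Lemma 1 inductively gives points $y_1,\dots,y_n$ with
$$y_j\in W_\delta(gy_{j-1}),\qquad d(g^jx,y_j)\le A_j(x)\,d(x,y)\le\rho .$$
Because $g^{-1}$ shrinks leaf distances by a factor of at least two,
$$g^{-1}W_\delta(y_j)\subset g^{-1}W_{2\delta}(gy_{j-1})\subset W_\delta(y_{j-1}).$$
So the leaf ball $B_x=W_\delta(y_n)$ satisfies
$$g^{j-n}B_x\subset W_\delta(y_j)\subset\{z: d(z,g^jx)\le2\delta\}\qquad(0\le j\le n).$$

Taking $j=0$ shows that $B_x\subset g^nW_\delta(y)$. If $B_x$ meets $B_{x'}$ for some $x'\in S$, then $d(g^jx,g^jx')\le4\delta$ for all $0\le j\le n$, so $x=x'$. Thus the balls $B_x$ are disjoint subsets of $g^nW_\delta(y)$, and each has volume at least $c_\delta$. ∎

*Proof of Theorem B.* Let $\nu$ be ergodic for $g$. Fix $\alpha>\int\log a\,d\nu$ and $\beta>N\chi(f,W)$. For $K\geq 1$, consider the Borel set
$$G=\big\{x:\ A_n(x)\le Ke^{\alpha n}\ \text{ and }\ \operatorname{Vol}\big(g^nW_{r_0}(x)\big)\le Ke^{\beta n}\ \text{ for all }n\ge0\big\}.$$
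By Birkhoff's theorem and the definition of $\chi$, these sets increase to a set of full measure as $K\to\infty$. Fix $K$ with $\nu(G)>1/2$.

Take $\delta,\rho$ as in Lemma 1, and let $S\subset G$ be $(n,4\delta)$-separated. Cut $M$ into $O(e^{m\alpha n})$ pieces of diameter at most $\rho K^{-1}e^{-\alpha n}$. If a piece $Q$ meets $S$, choose $y\in S\cap Q$. The first condition defining $G$ lets us apply Lemma 2 to $S\cap Q$ and $y$. The second condition, at $y$, then gives
$$\#(S\cap Q)\le c_\delta^{-1}Ke^{\beta n}.$$
Hence $\#S=O(e^{(\beta+m\alpha)n})$, with a constant independent of $n$ and $S$.

Since $\delta$ can be arbitrarily small, Katok's entropy formula gives $h_\nu(g)\le\beta+m\alpha$. Letting $\alpha$ and $\beta$ decrease, we obtain
$$h_\nu(g)\le N\chi(f,W)+m\int\log a\,d\nu .$$

The $f$-ergodic measure $\mu$ is an average of finitely many $g$-ergodic measures. Average the last inequality over them and divide by $N$:
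$$h_\mu(f)\le\chi(f,W)+m\int\frac1N\log\big(1+\|D_x^\perp f^N\|\big)\,d\mu(x).$$
As $N\to\infty$, the integrand stays uniformly bounded and converges almost everywhere to $\max\{\tau(\mu),0\}$. The theorem follows by bounded convergence. ∎

## 5. Two facts about volume growth

Let $W$ be an expanding foliation for a $C^1$ diffeomorphism $f$.

**Lemma 3.** $h_{\rm top}(f)\ge\chi(f,W)$.

*Proof.* Let $L=\max\{2,\sup_x\|D_xf\|\}$ and $r=r_0/L$. Every leaf ball is covered by finitely many leaf balls of radius $r$. So it suffices to bound the growth of $D=W_r(x)$.

Choose a maximal set $F\subset f^nD$ with pairwise leaf distances greater than $r$. The balls $W_r(z)$, $z\in F$, cover $f^nD$. By (2), $\#F\ge c_r\operatorname{Vol}(f^nD)$.

Two distinct points of $f^{-n}F$ have leaf distance at most $2r$ at time $0$, and greater than $r$ at time $n$. At the first time this distance exceeds $r$, it is at most $Lr=r_0$. By (1), their distance in $M$ at that time exceeds $r/2$. Thus $f^{-n}F$ is an $(n,r/2)$-separated set with at least $c_r\operatorname{Vol}(f^nD)$ points. ∎

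**Lemma 4.** *Suppose that $W$ carries a unique non-trivial homology, with line $\ell=\mathbb R\sigma$. Let $\omega$ be a smooth closed form with $\langle\sigma,\omega\rangle=1$. Then*
$$\chi(f,W)=\log|\langle f_*\sigma,\omega\rangle|.$$

*Proof.* Put $\kappa=\langle f_*\sigma,\omega\rangle$ and fix a leaf ball $D$. The currents $C_n$ are uniformly bounded functionals on continuous forms. So every subsequence has a further subsequence that converges on all continuous forms to some $C$. By hypothesis, $[C]=t\sigma$ with $t\ne0$. Therefore
$$C(\omega)=t,\qquad C(f^*\omega)=\langle f_*[C],\omega\rangle=t\kappa .$$
(If $f$ is only $C^1$, the second identity follows by approximating $f$ in $C^1$ by smooth maps homotopic to it.)

Since the subsequence was arbitrary, $|C_n(\omega)|$ is bounded away from $0$ and $\infty$ for large $n$, and $C_n(f^*\omega)/C_n(\omega)\to\kappa$. In terms of $I_n=\big|\int_{f^nD}\omega\big|$, these statements say that $I_n$ is comparable to $\operatorname{Vol}(f^nD)$ and that $I_{n+1}/I_n\to|\kappa|$. Hence $\operatorname{Vol}(f^nD)^{1/n}\to|\kappa|$. ∎

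## 6. Proof of Theorem A

For $g$ near $f$, put
$$\chi^*(g)=\max\{\chi(g,W^u_g),\ \chi(g^{-1},W^s_g)\}.$$
Maps near $f$ are homotopic to $f$, and by hypothesis their foliations carry the same lines. So Lemma 4 shows that $\chi^*$ is constant near $f$. Together with Lemma 3, applied to $g$ and $g^{-1}$, this gives
$$h_{\rm top}(g)\ge\chi^*(g)=\chi^*(f).\tag{3}$$

Now apply Theorem B to $(g,W^u_g)$ and to $(g^{-1},W^s_g)$. Inversion preserves entropy and changes the signs of the exponents, so we obtain:

$(\ast\ast)$ *Every $g$-ergodic measure with $h_\mu(g)>\chi^*(g)$ has both a positive and a negative center exponent.*

**(a)** If $\dim E^c\le1$, no such measure exists. The variational principle and (3) give $h_{\rm top}(g)=\chi^*(f)$ for all $g$ near $f$.

**(b)** By Yomdin's theorem, it suffices to prove lower semicontinuity at $f$. If $h_{\rm top}(f)=\chi^*(f)$, this is (3).

Otherwise, let $\mu$ be any ergodic measure with $h_\mu(f)>\chi^*(f)\ge0$. Since $\dim E^c\le2$, statement $(\ast\ast)$ shows that $\mu$ has no zero exponent. The horseshoe theorem gives
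$$\liminf_{g\to f}h_{\rm top}(g)\ge h_\mu(f).$$
By the variational principle, $h_\mu(f)$ can be taken arbitrarily close to $h_{\rm top}(f)$. ∎
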